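# On the symmetry of solutions to $L_p$-Minkowski problems: the even data case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a convex body $K\subset\mathbb R^n$ whose $L_p$-surface area measure is even must be origin-symmetric. In the plane we show that, for $p<1$, this holds exactly when $p\ge-2$. For $n\ge3$ we prove it when $0<1-p\le(3\log\log n+C)^{-1}$. In this range the even $L_p$-Minkowski problem therefore has a unique solution among all convex bodies containing the origin in their interiors. We also show that symmetry fails in every dimension when $p<-2$, with smooth examples for $-2n-3<p<-2$.

## 1. Introduction

Lutwak's $L_p$-Minkowski problem [15] asks which measures $\omega$ on $\mathbb S^{n-1}$ have the form
$$d\omega=h^{1-p}\,dS_K, \tag{1.1}$$
and whether $\omega$ determines $K$. Here $K\subset\mathbb R^n$ is a convex body with the origin in its interior, $h$ is its support function, and $S_K$ is its surface area measure. For smooth bodies and $d\omega=f\,du$, the problem becomes
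$$\det(h_{ij}+h\delta_{ij})=f\,h^{p-1}\quad\text{on }\mathbb S^{n-1}. \tag{1.2}$$
For $p\ge1$, uniqueness is governed by the Brunn–Minkowski–Firey inequality. Throughout this paper $p<1$.

Huang, Liu and Xu [13] studied constant $f$ in $\mathbb R^3$. They proved that the solution is a ball for $p\in[-1,0]$, and for $p\in(0,1)$ under a pinching condition. Brendle, Choi and Daskalopoulos [7] then settled constant data for all $p>-n$. For $0\le p<1$, uniqueness persists when $f$ is close to a constant [6, 8]. It fails for general data [9, 19], and for $p<0$ it fails even among symmetric bodies [16].

The logarithmic Brunn–Minkowski conjecture of [5] was recently proved for symmetric bodies in [17], and by Liu, Sun and Xiong [14] for bodies with centroid at the origin. Hence, for $0<p<1$, there is at most one centred solution. However, the equation gives no reason for a solution to be centred. The following question, whose constant-data case is recalled in [13], therefore remains.

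*The symmetry question.* If the measure in (1.1) is even, must $K=-K$?

For smooth planar data and $0\le p<1$, a positive answer goes back to Gage and Li [11] and Andrews [1]. In higher dimensions, the results I know of concern data close to a constant.

**Theorem 1.1.** *Let $K\subset\mathbb R^n$ be a convex body with the origin in its interior, and suppose that $h^{1-p}dS_K$ is even. Then $K=-K$ in each of the following cases:*

(i) *$n=2$ and $-2\le p<1$;*

(ii) *$n\ge3$ and $1-\dfrac1{3\log\log n+C}\le p<1$, where $C\ge5$ is a universal constant.*

No regularity of the body or of the measure is assumed. Combining (ii) with existence for even measures [12] and uniqueness among centred bodies [14, Theorem 1.5] gives the following.

**Corollary 1.1.** *Let $n$ and $p$ be as in* (ii). *For every finite even measure $\omega$ not concentrated on a great subsphere, exactly one convex body with the origin in its interior satisfies* (1.1).

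The exponent $-2$ cannot be lowered in any dimension.

**Theorem 1.2.** *Let $n\ge2$ and $p<-2$. There is a polytope $K\neq-K$ for which the measure* (1.1) *is even. If also $p>-2n-3$, there is a smooth positive even $f$ for which* (1.2) *has a smooth, positive, uniformly convex solution that is not even.*

Equation (1.2) describes the homothetic solutions of anisotropic flows by the power $\alpha=1/(1-p)$ of the Gauss curvature. For curves with even anisotropy, Theorem 1.1 makes all such solutions symmetric down to the affine power $\alpha=1/3$. In higher dimensions, Theorem 1.2 shows that symmetry already breaks above the affine power $1/(n+1)$. For instance, it breaks in $\mathbb R^3$ for $-3<p<-2$, although constant data admit only the ball there.

I expect $-2$ to be the threshold in every dimension. **This is proved here only for $n=2$.** For $n\ge3$ the argument does not reach $p=0$, and its range shrinks slowly with $n$.

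Both parts of Theorem 1.1 compare $K$ with $-K$. In the plane we apply the Rogers–Shephard inequality to an auxiliary body built from the odd part of $S_K$. In higher dimensions we apply the centred logarithmic Minkowski inequality to $K$ and a truncation of $-K$. The truncation costs little by the Gaussian comparison theorem of Eldan–Lehec and Bizeul–Klartag.

Section 2 collects the tools and gives the polytopal example. Section 3 proves Theorem 1.1, and Section 4 completes the proof of Theorem 1.2.

## 2. Preliminaries

### 2.1. Basics of convex geometry

Our general reference is [18]. We write $|K|$ for volume, $\check g(u)=g(-u)$ for the reflection of a function, and $q=1-p>0$. Recall that
$$\int u\,dS_K=0,\qquad \int h\,dS_K=n|K|,$$
and that $S_K$ determines $K$ up to translation. The quantity
$$\delta(K)=\frac1{n|K|}\int(\check h-h)\,dS_K \tag{2.1}$$
is translation invariant. By Minkowski's inequality it is nonnegative, and it vanishes only when $-K$ is a translate of $K$.

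A body is *centred* if its centroid is the origin. In that case $-K\subset nK$, so $\delta(K)\le n-1$.

We use two further inequalities. The first is due to Liu, Sun and Xiong [14, Theorem 1.2]: if $K$ and $L$ are centred, then
$$\int h_K\log\frac{h_L}{h_K}\,dS_K\ \ge\ |K|\log\frac{|L|}{|K|}. \tag{2.2}$$
The second is the stability theorem of Figalli, Maggi and Pratelli [10, Theorem 1.1], applied to $K$ and $-K$: there is $z\in\mathbb R^n$ with
$$|K\,\triangle\,(z-K)|\le C_0\,n^9\sqrt{\delta(K)}\;|K|. \tag{2.3}$$
Here and below, $C_0$ and $C_1$ are universal constants.

**Example 2.1.** For $|t|<1/3$, let $H_t$ be the hexagon with outer normals at the angles $k\pi/3$ and support numbers $1+(-1)^kt$. Its sides have lengths $\frac2{\sqrt3}\big(1-3(-1)^kt\big)$. Put
$$P_t=H_t\times[-1,1]^{n-2}.$$
Opposite sides of $H_t$ have indices of opposite parity. Hence the measure (1.1) of $P_t$ is even exactly when
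$$(1+t)^q(1-3t)=(1-t)^q(1+3t),\quad\text{that is,}\quad q\operatorname{artanh}t=\operatorname{artanh}3t.$$
If $q>3$, the left side of the last equation is the larger one for small $t>0$, while the right side tends to infinity as $t\uparrow1/3$. So there is a solution $t\in(0,1/3)$. This proves the first assertion of Theorem 1.2.

### 2.2. Basics of log-concave measures

Let $X$ be a log-concave random vector and $\|\cdot\|$ a norm. Borell's lemma [4] gives
$$\mathbb P(\|X\|>s)\le\epsilon\le\tfrac14\quad\Longrightarrow\quad \mathbb P(\|X\|>ts)\le\big(\tfrac43\epsilon\big)^{(t+1)/2}\quad(t\ge1). \tag{2.4}$$

Suppose now that $X$ is isotropic and $G$ is a standard Gaussian vector. For the gauge $\|\cdot\|_L$ of any convex body $L$ with the origin in its interior, symmetric or not,
$$\frac{\mathbb E\|G\|_L}{C_0\log n}\le\mathbb E\|X\|_L\le C_0\log n\;\mathbb E\|G\|_L. \tag{2.5}$$
The upper bound originates with Eldan and Lehec, and the lower bound with Bizeul and Klartag [3]. See [2, Theorem 1.2] for the optimal form.

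The next lemma says that a centred body lies almost entirely in a polylogarithmic dilate of its reflection. The error is small relative to its own asymmetry.

**Lemma 2.1.** *Let $K$ be centred, let $X$ be uniform on $K$, and let $\|\cdot\|$ be the norm with unit ball $K\cap(-K)$. With $T=C_1\log^3n$,*
$$\mathbb P(\|X\|>T)\le\frac{\delta(K)}{10n^2}.$$

*Proof.* Write $\delta=\delta(K)$. Every $x\in K$ satisfies $\|x\|\le n$.

Take $z$ as in (2.3), and let $a=|K\triangle(z-K)|/|K|$. The centroid of $z-K$ is $z$, so
$$|K|\,z=\int_{(z-K)\setminus K}x\,dx-\int_{K\setminus(z-K)}x\,dx .$$
It follows that $\|z\|\le\frac a2(\|z\|+n)+\frac a2n$. If $a\le1/(2n)$, then $\|z\|\le1$. In that case every $x\in K\cap(z-K)$ satisfies $-x\in K-z\subset2K$, and hence $\|x\|\le2$. So, whatever the value of $a$,
$$\mathbb P(\|X\|>2)\le2na\le\Lambda\sqrt\delta,\qquad \Lambda:=(2C_0+10)\,n^{10}.$$
Since $\Lambda\ge10n^2$, it suffices to bound $\mathbb P(\|X\|>T)$ by $\delta/\Lambda$.

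If $\delta\le(4\Lambda)^{-4}$, then $\Lambda\sqrt\delta\le\delta^{1/4}/4$. Applying (2.4) with $t=15$ gives
$$\mathbb P(\|X\|>30)\le\delta^2\le\delta/\Lambda .$$

Suppose next that $\delta>(4\Lambda)^{-4}$. The statement is linearly invariant, so we may assume that $X$ is isotropic. Apply (2.5) to $-K$ and to $K$, and use the symmetry of $G$:
$$\mathbb E\|X\|_{-K}\le C_0\log n\;\mathbb E\|G\|_K\le C_0^2\log^2n\;\mathbb E\|X\|_K\le C_0^2\log^2n .$$
By Markov's inequality, $\mathbb P(\|X\|>s)\le1/4$ for $s=4(1+C_0^2\log^2n)$. Now (2.4) with $t=10\log(4\Lambda)$ yields
$$\mathbb P(\|X\|>ts)\le3^{-t/2}\le(4\Lambda)^{-5}\le\delta/\Lambda.$$
Both $30$ and $ts$ are at most $C_1\log^3n$ when $C_1$ is large enough. ∎

## 3. Proof of Theorem 1.1

We first derive an identity used in both cases. Set
$$r=\frac{h+\check h}2,\qquad \rho=\frac{S_K+S_{-K}}2,\qquad \gamma_0=\frac{h-\check h}{h+\check h}.$$
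The function $r$ and the measure $\rho$ are even, while $\gamma_0$ is odd. Since $\omega=h^qS_K$ is even, we have $S_K=h^{-q}\omega$ and $S_{-K}=\check h^{-q}\omega$. Therefore
$$S_K=(1-\beta)\rho,\qquad \beta=\tanh(q\operatorname{artanh}\gamma_0). \tag{3.1}$$

For $c\in\operatorname{int}K$, define the odd function $\gamma_c=\gamma_0-\langle c,u\rangle/r$. Then
$$h_{K-c}=r(1+\gamma_c),\qquad \check h_{K-c}=r(1-\gamma_c).$$
Insert these formulas and (3.1) into (2.1) for the translate $K-c$. Odd functions integrate to zero against $\rho$, so
$$n|K|\,\delta(K)=2\int r\,\beta\,\gamma_c\,d\rho\qquad\text{for every }c\in\operatorname{int}K. \tag{3.2}$$

It is enough to prove that $\delta(K)=0$. Indeed, in that case $K=z-K$ for some $z$, so $S_K$ is even. By (3.1), the function $h-\check h=\langle z,\cdot\rangle$ then vanishes on the support of $S_K$. This support spans $\mathbb R^n$, so $z=0$.

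### 3.1. Case I, $n=2$

The following inequality holds for every planar body, with equality for triangles.

**Proposition 3.1.** *Let $K\subset\mathbb R^2$ be a convex body, and write $S_K=(1-\beta)\rho$ with $\beta$ odd. Then*
$$\int(\check h-h)\,dS_K\le\frac23\int r\beta^2\,d\rho .$$

*Proof.* We may assume that $\beta$ does not vanish $\rho$-almost everywhere. Let $\eta=2\max(-\beta,0)\,\rho$, and let $\check\eta$ be its reflection. Then
$$\eta-\check\eta=S_K-S_{-K},\qquad \eta+\check\eta=2|\beta|\rho .$$
The first identity gives $\int u\,d\eta=0$. Since $\eta$ and $\check\eta$ are mutually singular, $\eta$ cannot be concentrated on a line. By Minkowski's theorem, $\eta=S_M$ for some convex body $M$.

In the plane, surface area measures are additive under Minkowski sums. Hence $K+(-M)$ and $M+(-K)$ have the same surface area measure, and so they are translates. Consequently $h-\check h$ and $h_M-\check h_M$ differ by a linear function.

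Let $D=M+(-M)$. Then
$$\int(\check h-h)\,dS_K=\frac12\int(\check h-h)\,d(\eta-\check\eta)=\int(\check h_M-h_M)\,dS_M=|D|-4|M|.$$
By the Rogers–Shephard inequality $|D|\le6|M|$, the right side is at most $|D|/3$.

It remains to estimate $|D|$. The width of a planar body $L$ in direction $u$ equals $\frac12\int|\det(u,v)|\,dS_L(v)$. Since $S_D=2|\beta|\rho$, this gives
$$r(u)=\frac14\int|\det(u,v)|\,d\rho(v),\qquad h_D(u)=\frac12\int|\det(u,v)|\,|\beta(v)|\,d\rho(v).$$
Using $|\beta(u)\beta(v)|\le\frac12\big(\beta(u)^2+\beta(v)^2\big)$, we obtain
$$|D|=\frac12\iint|\det(u,v)|\,|\beta(u)\beta(v)|\,d\rho(u)\,d\rho(v)\le2\int r\beta^2\,d\rho .$$
This proves the proposition. ∎

Now let $0<q\le3$. Proposition 3.1 and (3.2) with $c=0$ give
$$\int r\,\beta\,(3\gamma_0-\beta)\,d\rho\le0 .$$
Wherever $\gamma_0\ne0$, the function $\beta$ is nonzero, has the sign of $\gamma_0$, and satisfies
$$|\beta|\le\tanh(3\operatorname{artanh}|\gamma_0|)=|\gamma_0|\,\frac{3+\gamma_0^2}{1+3\gamma_0^2}<3|\gamma_0| .$$
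So the integrand is positive there. Hence $\gamma_0=0$ holds $\rho$-almost everywhere, and (3.2) gives $\delta(K)=0$. ∎

### 3.2. Case II, $n\ge3$

Let $T$ be as in Lemma 2.1, with $C_1\ge e^2$. Put
$$\tau=\log T\ge2,\qquad \lambda=\tau+3=3\log\log n+\log C_1+3 .$$
With $C=\log C_1+3$, the hypothesis of (ii) reads $0<q\le1/\lambda$. Define the odd function
$$\Theta(\gamma)=\operatorname{sgn}(\gamma)\min\{2\operatorname{artanh}|\gamma|,\ \tau\},\qquad -1<\gamma<1.$$

**Lemma 3.1.** *Let $c$ be the centroid of $K$, and let $\gamma=\gamma_c$. Then*
$$\int r\,\Theta(\gamma)\,(\gamma-\beta)\,d\rho\le\frac3{10}\,|K|\,\delta(K).$$

*Proof.* Put $K_c=K-c$ and $k=h_{K_c}$. Let $\|\cdot\|$ be the norm with unit ball $K_c\cap(-K_c)$, and let
$$K'=\{x\in K_c:\|x\|\le T\}.$$
By Lemma 2.1, $|K'|=(1-\epsilon)|K|$ with $\epsilon\le\delta(K)/(10n^2)\le1/2$.

Since $K_c$ is centred, the centroid $c'$ of $K'$ satisfies
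$$\|c'\|\le\frac1{|K'|}\int_{K_c\setminus K'}\|x\|\,dx\le2n\epsilon .$$
The body $L=c'-K'$ is centred. Moreover, $-K'\subset(-K_c)\cap TK_c$ and $\langle c',u\rangle\le\|c'\|\min\{k,\check k\}$. Therefore
$$h_L\le(1+2n\epsilon)\min\{\check k,\ Tk\}.$$

Apply (2.2) to $K_c$ and $L$. Using $\int k\,dS_K=n|K|$ and $\log(1-\epsilon)\ge-2\epsilon$, we get
$$\int k\,\min\Big\{\log\frac{\check k}{k},\ \tau\Big\}\,dS_K\ge-(2+2n^2)\,\epsilon|K|\ge-3n^2\epsilon|K| .$$
Since $\log(\check k/k)=-2\operatorname{artanh}\gamma$, the minimum is at most $-\Theta(\gamma)$. Also $k\,dS_K=r(1+\gamma)(1-\beta)\,d\rho$, and the odd part of $(1+\gamma)(1-\beta)$ is $\gamma-\beta$. As $\Theta(\gamma)$ is odd, the lemma follows. ∎

The integrand in Lemma 3.1 has no definite sign. We correct it by a multiple of $\beta(\gamma_0-\gamma)$, whose integral against $r\,d\rho$ vanishes by (3.2).

**Lemma 3.2.** *Let $\gamma,\gamma_0\in(-1,1)$, $0<q\le1/\lambda$ and $\beta=\tanh(q\operatorname{artanh}\gamma_0)$. Then*
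$$E:=\Theta(\gamma)(\gamma-\beta)+\lambda\beta(\gamma_0-\gamma)\ \ge\ \tfrac12(1-|\gamma|)\max\{\beta\gamma,0\}.$$

*Proof.* Both sides are unchanged when $\gamma$ and $\gamma_0$ change sign together. So assume $\gamma_0\ge0$, which gives $0\le\beta\le\gamma_0$. If $\gamma\le0$, both terms of $E$ are nonnegative and we are done.

Let $\gamma>0$, and write $\Theta(\gamma)=\vartheta\gamma$. Then
$$2\le\vartheta\le\tau\coth(\tau/2)\le\tau+2=\lambda-1 .$$
With $y=\operatorname{artanh}\gamma_0$, convexity gives $e^{2qy}-1\le q(e^{2y}-1)$. This is the same as
$$\beta(1-\gamma_0)\le q\,\gamma_0(1-\beta). \tag{3.3}$$
Since $q\le1/2$, it follows that
$$\gamma_0-\beta=\gamma_0(1-\beta)-\beta(1-\gamma_0)\ge\tfrac12\gamma_0(1-\beta). \tag{3.4}$$
There are three possibilities.

(a) *$\gamma\ge\gamma_0$.* Here $(\gamma-\gamma_0)(1-\beta)\le(\gamma-\beta)(1-\gamma_0)$. Together with (3.3), this gives $\beta(\gamma-\gamma_0)\le q\gamma(\gamma-\beta)$. Hence, by (3.4),
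$$E\ge(2-\lambda q)\,\gamma(\gamma-\beta)\ge\gamma(\gamma_0-\beta)\ge\tfrac12\gamma\gamma_0(1-\beta)\ge\tfrac12\beta\gamma(1-\gamma).$$

(b) *$\beta\le\gamma<\gamma_0$.* Both terms of $E$ are nonnegative, and by (3.4),
$$E\ge2\beta(\gamma-\beta)+2\beta(\gamma_0-\gamma)=2\beta(\gamma_0-\beta)\ge\beta\gamma(1-\gamma).$$

(c) *$\gamma<\beta$.* Here $\gamma(\beta-\gamma)\le\beta(\gamma_0-\gamma)$, so
$$E\ge(\lambda-\vartheta)\,\beta(\gamma_0-\gamma)\ge\beta(\gamma_0-\gamma).$$
By (3.4),
$$1-\gamma_0\le(1-\beta)(1-\gamma_0/2)\le(1-\gamma)(1-\gamma/2).$$
Thus $\gamma_0-\gamma\ge\frac12\gamma(1-\gamma)$, which gives the claim. ∎

We can now finish the proof. Let $\gamma=\gamma_c$, where $c$ is the centroid. The inclusion $-(K-c)\subset n(K-c)$ gives $1-|\gamma|\ge2/(n+1)$. Applying (3.2) at the origin and at $c$ gives
$$\int r\,\beta\,(\gamma_0-\gamma)\,d\rho=0 .$$
Integrate Lemma 3.2 against $r\,d\rho$, and use Lemma 3.1 and (3.2):
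$$\frac3{10}|K|\,\delta(K)\ \ge\ \int rE\,d\rho\ \ge\ \frac1{n+1}\int r\beta\gamma\,d\rho\ =\ \frac n{2(n+1)}\,|K|\,\delta(K).$$
Since $\frac n{2(n+1)}>\frac3{10}$, we conclude that $\delta(K)=0$. ∎

## 4. Proof of Theorem 1.2

By Example 2.1, only the smooth assertion remains. Fix $q$ with $3<q<2n+4$, and write $A[h]=(h_{ij}+h\delta_{ij})$.

Let $\vartheta$ be the polar angle in the $(u_1,u_2)$-plane. Let $R_0,R_1,R_2$ be the reflections in the hyperplanes containing $\{\vartheta=\pi/6+k\pi/3\}$, $k=0,1,2$. Put $R'u=(u_1,-u_2,\dots,-u_n)$. Let $\mathcal X$ denote the functions on the sphere that are odd under each $R_k$ and invariant under $R'$. Since $R_1R'=-I$, these functions are odd.

Let $r$ be a smooth positive support function with $A[r]>0$, invariant under all four maps. For small $m\in\mathcal X\cap C^{2,\alpha}$, set
$$\mathcal N(r,m)=\log\frac{\det A[r+m]}{\det A[r-m]}+q\log\frac{r+m}{r-m}\ \in\ \mathcal X\cap C^{\alpha}.$$
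A small zero $m\ne0$ of $\mathcal N(r,\cdot)$ is smooth by elliptic regularity. For such a zero, $h=r+m$ is not even, while $f=h^q\det A[h]$ is even. So it suffices to find one.

The linearisation of $\mathcal N$ at $m=0$ is $2(\mathcal L_r+q/r)$, where
$$\mathcal L_rm=\operatorname{tr}\big(A[r]^{-1}A[m]\big).$$
The operator $\mathcal L_r$ is symmetric with respect to $dS_r=\det A[r]\,du$. Let $\kappa(r)$ be the lowest eigenvalue of $-\mathcal L_rm=\kappa m/r$ on $\mathcal X$. It is the first Dirichlet eigenvalue on the lune $\{|\vartheta|<\pi/6\}$, and so it is simple. If $V(h)$ denotes the volume of the body with support function $h$, then
$$\kappa(r)=\inf_{m\in\mathcal X\cap C^2,\ m\neq0}\ \frac{-\frac{d^2}{dt^2}\big|_{t=0}V(r+tm)}{\int m^2r^{-1}\,dS_r}. \tag{4.1}$$

For $r\equiv1$, the first eigenfunction is $\operatorname{Re}(u_1+iu_2)^3$, so $\kappa(1)=2n+4>q$.

Next consider the prisms of Example 2.1. We have $h_{P_t}=h_{P_0}+tm_0$ with $m_0\in\mathcal X$, and
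$$|P_t|=2^{n-2}\sqrt3\,(2-6t^2),\qquad \int m_0^2\,h_{P_0}^{-1}\,dS_{P_0}=2^{n-2}\cdot4\sqrt3 .$$
So the quotient in (4.1) equals $3$ for the pair $(h_{P_0},m_0)$. Smooth both functions by a regularisation that commutes with $O(n)$ [18, Theorem 3.4.1], and add a small positive constant to the first. By continuity of mixed volumes and surface area measures, we obtain an admissible $r_1$ with $\kappa(r_1)<q$.

Let $r_s=1-s+sr_1$ for $0\le s\le1$. Let $\varphi_s$ be the normalised first eigenfunction that is positive on the lune. Choose $\epsilon>0$ smaller than $q-\kappa(r_1)$ and smaller than the minimum over $s$ of the gap between the first two eigenvalues on $\mathcal X$. Let $s_1$ be the first value of $s$ with $\kappa(r_s)=q-\epsilon$. On $[0,s_1]$, every eigenvalue other than the first exceeds $q$.

The implicit function theorem therefore solves
$$\mathcal N(r_s,\ t\varphi_s+w)=g\,\varphi_s/r_s,\qquad w\perp\varphi_s\ \text{ in }L^2(r_s^{-1}dS_{r_s}),$$
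for small $t$, uniformly in $s\in[0,s_1]$. The solution $(w,g)$ is continuous in $(s,t)$ and satisfies
$$w=o(t),\qquad g(s,t)=2\big(q-\kappa(r_s)\big)\,t+o(t).$$
For a fixed small $t>0$ we have $g(0,t)<0<g(s_1,t)$. Hence $g(s,t)=0$ for some $s$, and $m=t\varphi_s+w\neq0$ is the required zero. ∎
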